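\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\kk}{\mathbb K}
\newcommand{\xx}{\mathbf x}
\newcommand{\uu}{\mathbf u}
\newcommand{\bN}{\mathbf N}
\newcommand{\TT}{\mathbf T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Rees algebras of piecewise unit interval determinantal facet ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the determinantal facet ideals for which the natural generators of the Rees algebra form a SAGBI basis under a diagonal term order. They are also exactly those whose generating minors form a Gr\"obner basis, and the classification proves a conjecture of Almousa and VandeBogert for diagonal orders. We give Gr\"obner bases for the presentation ideals of their blowup algebras, show that these algebras are normal and Cohen--Macaulay, and prove that ordinary and symbolic powers agree. We also show that the natural generators form a SAGBI basis for the multi-Rees algebra of any family of unit interval determinantal facet ideals.
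\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the blowup algebras of ideals generated by some of the maximal minors of a generic matrix. For a homogeneous ideal $I$ in a polynomial ring $R$ over a field $\kk$, these are the \emph{Rees algebra} $\cR(I)=R[It]$ and the \emph{special fiber ring} $\cF(I)=\cR(I)\otimes_R\kk$. When $I$ is generated in one degree, their presentation ideals give the equations of the graph and of the image of the rational map defined by $I$.

Let $X$ be a generic $m\times n$ matrix. For the ideal of all maximal minors of $X$ the picture is classical. The special fiber ring is the coordinate ring of a Grassmannian, Eisenbud and Huneke \cite{EH83} showed that the Rees algebra is normal and Cohen--Macaulay, and Conca \cite{Co} showed that diagonal initial ideals commute with powers.

Ene, Herzog, Hibi, and Mohammadi \cite{EHHM} attached to a pure $(m-1)$-dimensional complex $\Delta$ the \emph{determinantal facet ideal} $J_\Delta$, generated by the minors indexed by the facets. For $m=2$ these are the binomial edge ideals of \cite{HHHKR}. Almousa, Lin, and Liske \cite{ALL} treated the case where $\Delta$ is a \emph{unit interval} complex. Using the method of Conca, Herzog, and Valla \cite{CHV}, they proved that the natural generators of $\cR(J_\Delta)$ form a SAGBI basis and found a Gr\"obner basis of the presentation ideal. They deduced that $J_\Delta$ is of fiber type and has normal Cohen--Macaulay blowup algebras. Lin and Shen \cite{LS} passed to the multi-Rees algebra of several copies of one such ideal. The Gorenstein property of $\cF(J_\Delta)$ is studied in \cite{BH,HM}.

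Our first aim is to find the exact range of validity of the SAGBI theorem of \cite{ALL}. Its conclusion forces the minors to be a Gr\"obner basis of $J_\Delta$, so one must decide for which $\Delta$ this happens. The answer is known for $m=2$ \cite{HHHKR}, and when no two maximal cliques share a facet (see \cite{EHHM} and \cite[Example 2.13]{AV}). Benedetti, Seccia, and Varbaro \cite{BSV} settled the case of traceable labelings, and Khosh-Ahang Ghasr \cite{Kh} gave conditions in terms of two classes, the strong closed and the poor closed complexes. Almousa and VandeBogert \cite{AV} proved that being \emph{lcm-closed} is sufficient and conjectured that it is necessary. We give a structural answer for all $m$.

Our second aim is to blow up several \emph{different} ideals at once. The closest earlier result here is due to Bruns and Conca \cite{BC}. They allow minors of different sizes, but their column intervals all end at the last column. We keep the size fixed and allow arbitrary intervals and sums.

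The paper is organized as follows. Section \ref{sec:prelim} fixes notation and introduces \emph{piecewise unit interval} complexes. In Section \ref{sec:GB} we prove that the minors can be a Gr\"obner basis only for these complexes. In Section \ref{sec:initial} we find the equations of the Rees algebras of their initial ideals, and in Section \ref{sec:rees} we lift these equations. This leads to the main result, Theorem \ref{thm:main}: the SAGBI property of $\cR(J_\Delta)$, the Gr\"obner property of the minors, being piecewise unit interval, and being lcm-closed are all equivalent. Corollary \ref{cor:properties} extends the consequences drawn in \cite{ALL} to the whole class. It also decides when $\cR(J_\Delta)$ is Koszul and shows that $J_\Delta^k=J_\Delta^{(k)}$, which Ene and Herzog \cite{EnH} proved for $m=2$. In Section \ref{sec:multi} we prove the SAGBI theorem for the multi-Rees algebra of arbitrary unit interval ideals (Theorem \ref{thm:multi}). This algebra is Koszul when every complex is a clique, and normal and Cohen--Macaulay when the complexes that are not cliques coincide (Corollary \ref{cor:multi}). Example \ref{ex:nonnormal} shows that it is not normal in general. We consider only diagonal term orders; the question in \cite{AV} is also posed for other orders.

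\section{Preliminaries}\label{sec:prelim}

\subsection{Determinantal Facet Ideals}
Throughout, $\kk$ is any field, $2\le m\le n$, $X=(x_{ij})$ is a generic $m\times n$ matrix, and $R=\kk[X]$. We write an $m$-subset of $[n]$ as an increasing tuple $a=(a_1,\dots,a_m)$, and we identify a pure complex $\Delta$ with its nonempty set of facets. Not every element of $[n]$ need be a vertex.

\begin{notation}
Let $>$ be the lexicographic order with $x_{11}>\dots>x_{1n}>x_{21}>\dots>x_{mn}$. The minor on the columns $a$ is $[a]$, and its initial monomial is $\xx_a=x_{1a_1}\cdots x_{ma_m}$. Put
\[
J_\Delta=([a]\mid a\in\Delta),\qquad L_\Delta=(\xx_a\mid a\in\Delta).
\]
We call $\Delta$ \emph{Gr\"obner} if $\inn(J_\Delta)=L_\Delta$.
\end{notation}

Being Gr\"obner means that $J_\Delta$ and $L_\Delta$ have the same Hilbert function. So it does not depend on the choice of diagonal order. It is also preserved by the \emph{reflection} $j\mapsto n+1-j$ of the vertices, which is induced by $x_{ij}\mapsto x_{m+1-i,n+1-j}$.

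A \emph{clique} of $\Delta$ is a set of at least $m$ vertices all of whose $m$-subsets are facets. The complex is \emph{unit interval} if its maximal cliques are intervals, or equivalently if $[a_1,a_m]$ is a clique for every facet $a$.

\begin{definition}\label{def:piecewise}
Two facets $a,b$ \emph{meet} if $a_i=b_i$ for some $i$. They are \emph{neighbors} if $a_i\ne b_i$ for exactly one $i$. The \emph{blocks} of $\Delta$ are the classes of the equivalence relation generated by meeting, and $V(\Gamma)$ denotes the vertex set of a block $\Gamma$. We call $\Delta$ \emph{piecewise unit interval} if $V(\Gamma)\cap[a_1,a_m]$ is a clique for every block $\Gamma$ and every $a\in\Gamma$.
\end{definition}

Any two $m$-subsets of a clique are joined by a sequence of neighbors, so they lie in one block. Thus the definition says that each block is a unit interval complex on its own vertex set. Unit interval complexes are clearly piecewise unit interval.

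\begin{example}\label{ex:running}
Let $m=3$ and let $\Delta$ have maximal cliques $\{1,2,4\}$, $\{3,4,5\}$, $\{4,6,7,8\}$, and $\{6,7,8,9\}$. There are three blocks, the last of which comes from the two larger cliques, and $\Delta$ is piecewise unit interval. No labeling makes it unit interval, because the first three cliques pairwise intersect in the single vertex $4$.
\end{example}

Following \cite[Definition 2.10]{AV}, $\Delta$ is \emph{lcm-closed} if the following holds for all maximal cliques $C$ and $D$. Whenever facets $a\subseteq C$ and $b\subseteq D$ meet and neither lies in $C\cap D$, there is a facet $c\subseteq C\cap D$ with $\xx_c\mid\lcm(\xx_a,\xx_b)$. Such complexes are Gr\"obner \cite[Theorem 2.15]{AV}.

Order $m$-subsets componentwise, and write $a\wedge b$ and $a\vee b$ for the componentwise minimum and maximum. For incomparable $a,b$, the straightening law \cite[Section 4]{BV} reads
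\begin{equation}\label{eq:straight}
[a][b]=\sum\lambda_{eg}[e][g],\qquad\lambda_{eg}\in\kk\setminus\{0\},
\end{equation}
where $e\le a\wedge b$, $g\ge a\vee b$, and $e,g$ together have the same multiset of entries as $a,b$. Distinct terms on the right have distinct initial monomials. Hence $[a\wedge b][a\vee b]$ occurs with coefficient $1$, and $\xx_e\xx_g<\xx_a\xx_b$ for every other term. The next lemma is the analogue of \cite[Lemmas 3.4 and 4.1]{ALL}.

\begin{lemma}\label{lem:lattice}
Let $a,b$ lie in a block $\Gamma$ of a piecewise unit interval complex. Then $a\wedge b$, $a\vee b$, and all $e,g$ in \eqref{eq:straight} belong to $\Gamma$.
\end{lemma}

\begin{proof}
Say $a_1\le b_1$. An $m$-subset $e\le a\wedge b$ of $a\cup b$ lies in the clique $V(\Gamma)\cap[a_1,a_m]$. The argument for $g\ge a\vee b$ is symmetric.
\end{proof}

\subsection{Rees Algebras}
Let $\TT=\{T_a\mid a\in\Delta\}$, and define $R$-algebra maps
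\[
\phi:R[\TT]\to\cR(J_\Delta),\ T_a\mapsto[a]t,\qquad
\phi^*:R[\TT]\to\cR(L_\Delta),\ T_a\mapsto\xx_at.
\]
Their kernels are the \emph{presentation ideals}. The restrictions to $\kk[\TT]$ present the special fiber rings. The ideal $J_\Delta$ is of \emph{linear type} if $\ker\phi$ is generated by forms linear in $\TT$, and of \emph{fiber type} if it is generated by such forms together with elements of $\kk[\TT]$. The \emph{multi-Rees algebra} of $J_{\Delta_1},\dots,J_{\Delta_s}$ is $R[J_{\Delta_1}t_1,\dots,J_{\Delta_s}t_s]$, and its special fiber ring is $\kk[\,[a]t_k\mid a\in\Delta_k,\ k\le s]$. Koszulness refers to the grading in which all the $x_{ij}$ and $[a]t_k$ have degree one.

\subsection{SAGBI Bases}
Extend $>$ to $R[t_1,\dots,t_s]$ by first comparing the $t$-parts lexicographically. Generators $f_1,\dots,f_r$ of a subalgebra $A$ are a \emph{SAGBI basis} if the initial monomials of all elements of $A$ lie in $\inn(A):=\kk[\inn f_1,\dots,\inn f_r]$. For the natural generators of $\cR(J_\Delta)$ this means that $\inn(J_\Delta^k)=L_\Delta^k$ for all $k$. We use the following known facts.

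\begin{lemma}\label{lem:known}
Let $f_1,\dots,f_r$ be a homogeneous SAGBI basis of $A$.
\begin{enumerate}
\item[(i)] \cite[Corollary 2.3]{CHV} If $\inn(A)$ is normal, then $A$ is a normal Cohen--Macaulay domain. It has rational singularities in characteristic zero and is $F$-rational in positive characteristic.
\item[(ii)] \cite[Corollary 11.6]{St} Every initial ideal of the presentation ideal of $\inn(A)$ is an initial ideal of the presentation ideal of $A$.
\item[(iii)] \cite[Proposition 13.15]{St} If the presentation ideal of $\inn(A)$ is homogeneous and has a squarefree initial ideal, then $\inn(A)$ is normal.
\end{enumerate}
\end{lemma}

\begin{lemma}[{\cite[Lemma 3.1]{CHV}}]\label{lem:indep}
A finite subset $G$ of an ideal $I$ is a Gr\"obner basis of $I$ if the monomials divisible by no $\inn(g)$, $g\in G$, are linearly independent modulo $I$.
\end{lemma}

\section{Gr\"obner bases of determinantal facet ideals}\label{sec:GB}

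The goal of this section is to show that Gr\"obner complexes are piecewise unit interval. We begin with a count that exploits the symmetry of $J_\Delta$ in the rows of $X$.

\begin{lemma}\label{lem:neighbors}
If $\Delta$ is Gr\"obner and $a,b\in\Delta$ are neighbors, then $a\cup b$ is a clique.
\end{lemma}

\begin{proof}
Write $c=a\cup b=\{c_1<\dots<c_{m+1}\}$ and $A=\{j\mid c\setminus c_j\in\Delta\}$. By hypothesis $\{i,i+1\}\subseteq A$ for some $i$. Grade $R$ by rows and columns. For $l\in[m]$, consider the degree in which each column of $c$ occurs once, row $l$ occurs twice, and every other row occurs once. Row permutations preserve $J_\Delta$, so the dimension of $J_\Delta$ in this degree is independent of $l$. The same is then true for $L_\Delta=\inn(J_\Delta)$.

The monomials of $L_\Delta$ in this degree are the $x_{lc_j}\xx_{c\setminus c_j}$ with $j\in A$. Looking at row $l$, we see that the only coincidence among them is between $j=l$ and $j=l+1$. Their number is therefore $|A|-1$ if $\{l,l+1\}\subseteq A$, and $|A|$ otherwise. The first case occurs for $l=i$, hence for all $l$. Thus $A=[m+1]$.
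\end{proof}

The next lemma allows induction on $m$.

\begin{lemma}\label{lem:link}
Let $\Delta$ be Gr\"obner, $m\ge3$, and $S\subseteq[n]$. If
$\Delta^S=\{(a_2,\dots,a_m)\mid a\in\Delta,\ a_1\in S\}$
is nonempty, then it is Gr\"obner.
\end{lemma}

\begin{proof}
Realize $J_{\Delta^S}$ on rows $2,\dots,m$, and let $0\ne f=\sum h_{a'}[a']\in J_{\Delta^S}$. For each $a'\in\Delta^S$ choose $a=(a_1,a')\in\Delta$ with $a_1\in S$. Put $y=\prod_{j\in S}x_{1j}$ and
\[
F=\sum h_{a'}\frac{y}{x_{1a_1}}[a]\in J_\Delta.
\]
Expanding along the first row shows that $F$ is $yf$ plus terms whose first-row part is smaller than $y$. So $\inn(F)=y\inn(f)$. Some $\xx_c$ with $c\in\Delta$ divides this monomial. Then $c_1\in S$, and $x_{2c_2}\cdots x_{mc_m}$ divides $\inn(f)$.
\end{proof}

We say that $c$ lies \emph{between} $a$ and $b$ if $c_i\in\{a_i,b_i\}$ for all $i$.

\begin{lemma}\label{lem:path}
If $\Delta$ is Gr\"obner and $a,b\in\Delta$ meet, then $a$ and $b$ are joined by a sequence of neighbors in $\Delta$, all lying between $a$ and $b$.
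\end{lemma}

\begin{proof}
Let $D=\{i\mid a_i\ne b_i\}$, a proper subset of $[m]$. By induction on $|D|$, it suffices to show that if $|D|\ge2$, then a third facet lies between $a$ and $b$. We prove this by induction on $m$. It is vacuous for $m=2$.

\emph{Case 1: $2\le|D\setminus\{1\}|\le m-2$.} The truncations of $a$ and $b$ in $\Delta^{\{a_1,b_1\}}$ meet and differ in at least two positions. By Lemma \ref{lem:link} and induction, a third facet lies between them. It extends to a third facet between $a$ and $b$.

Reflection handles $2\le|D\setminus\{m\}|\le m-2$. What remains is $m=3$ with $D=\{2,3\}$ or $D=\{1,2\}$, which are reflections of each other, and $D=\{1,m\}$.

\emph{Case 2: $m=3$ and $D=\{2,3\}$.} Write $a=(v,a_2,a_3)$ and $b=(v,b_2,b_3)$ with $a_2<b_2$. Let $\langle pq\rangle$ be the minor on rows $2,3$ and columns $p,q$, and put
\[
F=\langle b_2b_3\rangle[a]-\langle a_2a_3\rangle[b]\in J_\Delta.
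\]
The terms involving $x_{1v}$ cancel, and the coefficient of $x_{1a_2}$ is $-\langle b_2b_3\rangle\langle va_3\rangle$. Hence $\inn(F)=x_{1a_2}x_{2v}x_{2b_2}x_{3a_3}x_{3b_3}$. So $\Delta$ contains $(a_2,b_2,b_3)$ or $(a_2,b_2,a_3)$.

The first of these is a neighbor of $b$. If it lies in $\Delta$, Lemma \ref{lem:neighbors} gives the third facet $(v,a_2,b_3)$. This settles all pairs with $a_3\le b_2$, since the second option is then impossible. Suppose instead that $(a_2,b_2,a_3)\in\Delta$. This facet and $a$ form the reflection of a pair of the kind just settled, so a third facet lies between them. The only candidate is $(v,b_2,a_3)$, and it is also a third facet between $a$ and $b$.

\emph{Case 3: $D=\{1,m\}$.} Assume $a_m<b_m$, and put $F=x_{1b_1}x_{mb_m}[a]-x_{1a_1}x_{ma_m}[b]$. The two diagonal terms cancel. The second largest term of a minor is obtained by exchanging the last two columns, so
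\[
\inn(F)=x_{1a_1}x_{1b_1}\Big(\prod_{i=2}^{m-2}x_{ia_i}\Big)x_{m-1,a_m}\,x_{m,a_{m-1}}\,x_{m,b_m}.
\]
Thus $\Delta$ contains $e=(e_1,a_2,\dots,a_{m-2},a_m,b_m)$ for some $e_1\in\{a_1,b_1\}$. If $e_1=b_1$, then $e$ is a neighbor of $b$, and Lemma \ref{lem:neighbors} gives $(b_1,a_2,\dots,a_m)\in\Delta$. If $e_1=a_1$, then $a$ and $e$ differ exactly in positions $m-1$ and $m$. By Case 1 or Case 2 a third facet lies between them, and the only candidate is $(a_1,\dots,a_{m-1},b_m)$. Either way we have a third facet between $a$ and $b$.
\end{proof}

We can now prove the main result of the section.

\begin{thm}\label{thm:necessary}
Every Gr\"obner complex is piecewise unit interval.
\end{thm}

\begin{proof}
We use induction on $m$. Let $\Delta$ be Gr\"obner.

\emph{Step 1: the union $C_v$ of the facets with a given first entry $v$ is a clique.}
Write $C_v\setminus\{v\}=Z=\{z_1<\dots<z_N\}$. We first show that $\{v\}\cup h\in\Delta$ for every $(m-1)$-subset $h$ of $Z$. This is clear if $m=2$ or $N=m-1$, so let $N\ge m\ge3$.

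The complex $\Delta^{\{v\}}$ has vertex set $Z$. It is Gr\"obner by Lemma \ref{lem:link}, and it is a single block by Lemma \ref{lem:path}. By induction it is unit interval on $Z$. Considering facets that contain $z_1$ and $z_N$, we see that $\Delta$ contains
\[
a=(v,z_1,\dots,z_{m-1})\quad\text{and}\quad b=(v,z_{N-m+2},\dots,z_N).
\]
Since $b_i\ge a_{i+1}$ for $2\le i<m$, the only possible neighbor of $a$ between $a$ and $b$ is $(v,z_1,\dots,z_{m-2},z_N)$. It lies in $\Delta$ by Lemma \ref{lem:path}. So a facet of $\Delta^{\{v\}}$ contains both $z_1$ and $z_N$, and $Z$ is a clique of $\Delta^{\{v\}}$, as asserted.

If $g$ is an $m$-subset of $Z$, then $\{v\}\cup(g\setminus g_m)$ and $\{v\}\cup(g\setminus g_{m-1})$ are neighbors in $\Delta$. Lemma \ref{lem:neighbors} gives $g\in\Delta$, which completes Step 1.

Every clique with minimum $v$ lies in $C_v$. Together with the reflected statement, this gives:
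\begin{itemize}
\item[($\dagger$)] A clique with the same minimum or the same maximum as a maximal clique $C$ is contained in $C$.
\end{itemize}

\emph{Step 2: overlaps.} Let $C\ne D$ be maximal cliques containing a common facet $f$. By ($\dagger$) we may assume $\min C<\min D$, and we then write $C\to D$. We claim that
\begin{equation}\label{eq:overlap}
\max C<\max D,\qquad D\cap[1,\max C]\subseteq C,\qquad C\cap[\min D,n]\subseteq D.
\end{equation}
The set $E=(C\cup D)\cap[f_1,n]$ lies in $C_{f_1}$, so it is a clique. By ($\dagger$), $E\cap[1,\max C]\subseteq C$ and $E\cap[1,\max D]\subseteq D$. Hence $w=\min\{\max C,\max D\}$ belongs to $C\cap D$. So $C\cap[1,w]$ and $D\cap[1,w]$ are cliques with maximum $w$. If $w=\max D$, then ($\dagger$) gives $\min C\in D$, which is false. Therefore $w=\max C<\max D$, and ($\dagger$) gives $D\cap[1,w]\subseteq C$. The last inclusion in \eqref{eq:overlap} follows by reflection.

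In particular, if $C\to D$ and $C\to D'$, then $D$ and $D'$ both contain the last $m$ vertices of $C$. If $D\to C$ and $D'\to C$, both contain the first $m$ vertices of $C$.

\emph{Step 3: blocks.} Let $\Gamma$ be a block, $a\in\Gamma$, and $C$ a maximal clique containing $a$. We show that each $z\in V(\Gamma)\cap[a_1,a_m]$ lies in $C$. By Lemmas \ref{lem:path} and \ref{lem:neighbors}, there are maximal cliques $C=C^0,C^1,\dots,C^l$ with $z\in C^l$ such that consecutive ones share a facet. Take $l$ minimal. The arrows between consecutive cliques then all point the same way, since otherwise the last paragraph of Step 2 would let us omit a clique. By reflection, assume $C^0\to\dots\to C^l$. Then $z\le\max C^0\le\max C^i$ for all $i$. By \eqref{eq:overlap}, $z\in C^{i+1}$ implies $z\in C^i$. Hence $z\in C$.
\end{proof}

\section{Rees algebras of initial ideals}\label{sec:initial}

In this section $\Delta$ is piecewise unit interval, and we find a Gr\"obner basis of $\ker\phi^*$. The three kinds of relations are those of \cite{ALL}, adapted to blocks.

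\begin{definition}\label{def:order}
List the blocks in any order. Write $a\prec b$ if $a$ is in an earlier block than $b$, or if both are in one block and $a_i<b_i$ at the first position where they differ. The term order $\tau$ on $R[\TT]$ compares two monomials as follows. First compare their images under $\phi^*$ by $>$. If these agree, compare their $\TT$-parts in the degree reverse lexicographic order in which $T_a<T_b$ for $a\prec b$.
\end{definition}

A monomial is determined by its image and its $\TT$-part, so $\tau$ is a total order.

\begin{definition}\label{def:binomials}
Consider the following elements of $\ker\phi^*$:
\begin{align}
&\underline{\xx_aT_b}-\xx_bT_a &&\text{for facets $a\prec b$ that do not meet;}\label{eq:K}\\
&\underline{x_{ic_i}T_{c\setminus c_i}}-x_{ic_{i+1}}T_{c\setminus c_{i+1}} &&\text{for cliques $c=\{c_1<\dots<c_{m+1}\}$, $i\in[m]$;}\label{eq:EN}\\
&\underline{T_aT_b}-T_{a\wedge b}T_{a\vee b} &&\text{for incomparable $a,b$ in one block.}\label{eq:P}
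\end{align}
The underlined monomials are the initial ones for $\tau$. A monomial divisible by none of them is called \emph{standard}.
\end{definition}

For the complex of Example \ref{ex:running}, two such relations are $\xx_{124}T_{345}-\xx_{345}T_{124}$ and $x_{14}T_{678}-x_{16}T_{478}$. The key point is that a standard monomial can be read off greedily from its image.

\begin{lemma}\label{lem:first}
Let $\bN=\uu T_{b^1}\cdots T_{b^k}$ be standard, where $\uu\in R$, $k\ge1$, and $b^1\preceq\dots\preceq b^k$. Write $\phi^*(\bN)=Mt^k$. Then $b^1$ is the first facet $a$ in the order $\prec$ with $\xx_a\mid M$.
\end{lemma}

\begin{proof}
Put $b=b^1$ and let $\Gamma$ be its block. Suppose that $a\prec b$ and $\xx_a\mid M$. If $a\notin\Gamma$, then $a$ meets no $b^l$. So $\xx_a\mid\uu$, and the initial monomial of \eqref{eq:K} divides $\bN$, a contradiction.

So $a\in\Gamma$. Replacing $a$ by $a\wedge b$ (Lemma \ref{lem:lattice}), we may assume $a\le b$ and $a\ne b$. Every $b^l\in\Gamma$ is comparable to $b$, so $b\le b^l$. The other $b^l$ do not meet $a$. Consequently $x_{ia_i}\mid\uu$ whenever $a_i<b_i$. If this holds for all $i$, then \eqref{eq:K} again gives a contradiction. Hence $a_p=b_p$ for some $p$.

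If $a_i<b_i$ for some $i>p$, choose the least such $i$. Then $c=b\cup\{a_i\}$ lies in $V(\Gamma)\cap[b_1,b_m]$. Otherwise $a_m=b_m$, and we choose the least $i$ with $a_i<b_i$. Then $c=b\cup\{a_i\}$ lies in $V(\Gamma)\cap[a_1,a_m]$. In both cases $i=1$ or $b_{i-1}=a_{i-1}$, so $c$ is a clique with $m+1$ elements and $c_i=a_i$. The initial monomial $x_{ia_i}T_b$ of \eqref{eq:EN} divides $\bN$, a contradiction.
\end{proof}

\begin{thm}\label{thm:initial}
Distinct standard monomials have distinct images under $\phi^*$. The binomials \eqref{eq:K}, \eqref{eq:EN}, and \eqref{eq:P} form a Gr\"obner basis of $\ker\phi^*$, and those of type \eqref{eq:P} form a Gr\"obner basis of $\ker\phi^*\cap\kk[\TT]$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:first}, the image of $\bN$ determines $b^1$. Since $\bN/T_{b^1}$ is standard, induction on $k$ shows that the image determines $\bN$. Now apply Lemma \ref{lem:indep} in $R[\TT]$ and in $\kk[\TT]$.
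\end{proof}

For a monomial $M\in R$, put $\nu_\Delta(M)=\max\{k\mid M\in L_\Delta^k\}$.

\begin{cor}\label{cor:homog}
We have $\nu_\Delta(M^q)=q\,\nu_\Delta(M)$ for all $q\ge1$.
\end{cor}

\begin{proof}
Let $\uu T_{b^1}\cdots T_{b^k}$ be the standard monomial with image $Mt^k$. We claim that $\nu_\Delta(M)>k$ if and only if $\uu\in L_\Delta$. One direction is clear. If $\nu_\Delta(M)>k$, there is a standard monomial with image $Mt^{k+1}$. By Lemma \ref{lem:first}, its first $k$ factors from $\TT$ are $T_{b^1},\dots,T_{b^k}$, and so $\uu\in L_\Delta$.

Now take $k=\nu_\Delta(M)$. The underlined monomials and the generators of $L_\Delta$ are squarefree. So $(\uu T_{b^1}\cdots T_{b^k})^q$ is standard and $\uu^q\notin L_\Delta$. The claim gives $\nu_\Delta(M^q)=qk$.
\end{proof}

\section{Rees algebras of piecewise unit interval determinantal facet ideals}\label{sec:rees}

We now lift the binomials of Section \ref{sec:initial} to $\ker\phi$.

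\begin{definition}
Let $\Delta$ be piecewise unit interval. With the same indices as in \eqref{eq:K}, \eqref{eq:EN}, and \eqref{eq:P}, respectively, consider
\begin{gather}
[a]T_b-[b]T_a,\label{eq:LK}\\
\sum_{j=1}^{m+1}(-1)^{i+j}x_{ic_j}T_{c\setminus c_j},\label{eq:LEN}\\
T_aT_b-\sum\lambda_{eg}T_eT_g.\label{eq:LP}
\end{gather}
The coefficients in \eqref{eq:LP} are those of \eqref{eq:straight}, and its variables exist by Lemma \ref{lem:lattice}. All three polynomials lie in $\ker\phi$; for \eqref{eq:LEN}, expand a determinant with a repeated row.
\end{definition}

\begin{thm}\label{thm:lift}
Let $\Delta$ be piecewise unit interval. With respect to $\tau$, the polynomials \eqref{eq:LK}, \eqref{eq:LEN}, and \eqref{eq:LP} form a Gr\"obner basis of the presentation ideal of $\cR(J_\Delta)$, and those of type \eqref{eq:LP} form one for $\cF(J_\Delta)$. The natural generators of both algebras are SAGBI bases.
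\end{thm}

\begin{proof}
In each polynomial, the terms with the largest image under $\phi^*$ make up the corresponding binomial of Definition \ref{def:binomials}. This is clear for \eqref{eq:LK}, and for \eqref{eq:LP} it was noted after \eqref{eq:straight}. For \eqref{eq:LEN}, put $M_j=x_{ic_j}\xx_{c\setminus c_j}$, so that $M_i=M_{i+1}$. If $j<i$, then $M_j$ and $M_i$ first differ in row $j$, where they have $x_{jc_{j+1}}$ and $x_{jc_j}$. If $j>i+1$, they first differ in row $i$, where they have $x_{ic_i}x_{ic_j}$ and $x_{ic_i}x_{ic_{i+1}}$. In both cases $M_j<M_i$.

So the initial monomials are the underlined ones, and the $\phi(\bN)$ with $\bN$ standard span $\cR(J_\Delta)$. Their initial monomials $\phi^*(\bN)$ are distinct by Theorem \ref{thm:initial}. Hence they are linearly independent, and Lemma \ref{lem:indep} gives the Gr\"obner basis. Moreover, every nonzero element of $\cR(J_\Delta)$ has some $\phi^*(\bN)$ as its initial monomial, which is the SAGBI property. The same argument applies to $\kk[\TT]$.
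\end{proof}

Combining this with Section \ref{sec:GB}, we reach our main result.

\begin{thm}\label{thm:main}
For a pure $(m-1)$-dimensional complex $\Delta$ on $[n]$ and a diagonal term order, the following are equivalent.
\begin{enumerate}
\item[(a)] The $x_{ij}$ and the $[a]t$ with $a\in\Delta$ form a SAGBI basis of $\cR(J_\Delta)$; that is, $\inn(J_\Delta^k)=L_\Delta^k$ for all $k$.
\item[(b)] The minors $[a]$ with $a\in\Delta$ form a Gr\"obner basis of $J_\Delta$.
\item[(c)] $\Delta$ is piecewise unit interval.
\item[(d)] $\Delta$ is lcm-closed.
\end{enumerate}
\end{thm}

\begin{proof}
Conditions (a) and (b) are equalities of Hilbert functions, so we may use the order $>$. Taking $k=1$ gives (a)$\Rightarrow$(b). Theorem \ref{thm:necessary} is (b)$\Rightarrow$(c), and Theorem \ref{thm:lift} gives (c)$\Rightarrow$(a). The implication (d)$\Rightarrow$(b) is \cite[Theorem 2.15]{AV}.

For (c)$\Rightarrow$(d), let $a\subseteq C$ and $b\subseteq D$ be facets in maximal cliques, with $a_p=b_p$. They lie in one block $\Gamma$. Some facet contains both $\min C$ and $\max C$, so $C=V(\Gamma)\cap[\min C,\max C]$, and likewise for $D$. By maximality we may assume $\min C\le\min D$ and $\max C\le\max D$. Then $c=(b_1,\dots,b_p,a_{p+1},\dots,a_m)$ lies in $V(\Gamma)\cap[\min D,\max C]=C\cap D$, and $\xx_c$ divides $\lcm(\xx_a,\xx_b)$.
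\end{proof}

\begin{cor}\label{cor:properties}
Suppose that the minors generating $J=J_\Delta$ form a Gr\"obner basis for a diagonal term order.
\begin{enumerate}
\item[(i)] $J$ is of fiber type and $\cF(J)$ is Koszul.
\item[(ii)] $\cR(J)$ and $\cF(J)$ are normal Cohen--Macaulay domains. They have rational singularities in characteristic zero and are $F$-rational in positive characteristic.
\item[(iii)] $\gr_J(R)$ is reduced, and $J^k=J^{(k)}$ for all $k$.
\item[(iv)] $\cR(J)$ is Koszul if and only if $\Delta$ has only one maximal clique.
\item[(v)] $J$ is of linear type if and only if every clique has at most $m+1$ vertices.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{thm:main}, $\Delta$ is piecewise unit interval. Part (i) follows from Theorem \ref{thm:lift}, since a quadratic Gr\"obner basis implies Koszulness. Part (ii) follows from Theorems \ref{thm:initial} and \ref{thm:lift} and Lemma \ref{lem:known}, since the underlined monomials are squarefree.

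(iii) Let $f\in J^k\setminus J^{k+1}$, chosen with the smallest initial monomial $M$ in its class modulo $J^{k+1}$. By Theorem \ref{thm:main}(a), $\nu_\Delta(M)=k$. Corollary \ref{cor:homog} gives $M^q\notin L_\Delta^{qk+1}$, so $f^q\notin J^{qk+1}$. Thus $\gr_J(R)$ is reduced.

The equality of powers now follows from a theorem of Huneke, Simis, and Vasconcelos \cite{HSV}; we recall the reason. Let $A=R[Jt,t^{-1}]$, so that $\gr_J(R)=A/t^{-1}A$. An associated prime $Q$ of $J^k$ is the contraction of a minimal prime $\mathfrak P$ of $t^{-1}A$. Localize $R$ at $Q$; then $\dim A/\mathfrak P=\dim R$. Since $A_{\mathfrak P}$ is a discrete valuation ring with uniformizer $t^{-1}$, we have $ft\in\mathfrak P$ for $f\in J\cap Q^2$. So $A/\mathfrak P$ is generated over $R/Q$ by $\dim_{R/Q}(J+Q^2)/Q^2$ elements. As $R$ is regular, this forces $J=Q$ locally. Hence $Q$ is a minimal prime of $J$.

(iv) Suppose there is only one maximal clique. The initial monomial of \eqref{eq:LK} is then divisible by $x_{1a_1}T_b$, which is the initial monomial of a relation \eqref{eq:LEN}. So there is a quadratic Gr\"obner basis.

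Conversely, let $v$ be the least vertex and $a$ a facet containing it. Let $C_v$ be the clique from Step 1 of Theorem \ref{thm:necessary}, and suppose that some facet $b$ is not contained in $C_v$. Let $P$ be the prime ideal, possibly zero, of maximal minors on the columns $C_v\setminus\{v\}$. Define an $R$-linear map $\bigoplus_eRT_e\to R/P$ by $T_e\mapsto[e]$ if $v\in e$, and $T_e\mapsto0$ otherwise. It kills \eqref{eq:LEN}: this is clear if $v\notin c$, and if $v\in c$ the image is $\pm x_{iv}[c\setminus v]\in P$. It sends $[a]T_b-[b]T_a$ to $-[a][b]\ne0$. By Theorem \ref{thm:lift}, the relations \eqref{eq:LEN} span the quadrics of $\ker\phi$ that are linear in $\TT$. So $\ker\phi$ is not generated by quadrics, and $\cR(J)$ is not Koszul.

(v) By Theorem \ref{thm:lift}, $J$ is of linear type exactly when there is no relation \eqref{eq:LP}, that is, when every block is totally ordered by $\le$. A clique with $m+2$ vertices contains incomparable facets. Suppose all cliques are smaller, and number the vertices of a block consecutively. Its facets then satisfy $a_1+i-1\le a_i\le a_1+i$. So $a_1<b_1$ implies $a\le b$. If $a_1=b_1$, then $a$ and $b$ lie in one set of size $m+1$ and are again comparable.
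\end{proof}

\begin{remark}
By (iv), the Koszul assertion for Rees algebras of unit interval ideals in the arXiv version of \cite[Theorem 1.1(d)]{LS} must be restricted to cliques. For the path with edges $12$ and $23$, the Rees algebra is a cubic hypersurface.
\end{remark}

\section{Multi-Rees algebras of unit interval determinantal facet ideals}\label{sec:multi}

In this section we construct a single basis of $R$ that is compatible with all products of unit interval ideals. The idea of describing a product as an intersection of powers comes from \cite{BC}. The procedure below is the priority rule for queues in series, as in the multiline queues of \cite{FM}.

\begin{notation}\label{not:greedy}
A \emph{window} is an interval $W\subseteq[n]$ with at least $m$ elements. We write $J_W$, $L_W$, and $\nu_W$ for the objects attached to the complex of all $m$-subsets of $W$. For any interval $W$ of integers, put $\nu_W=\nu_{W\cap[n]}$ if $W\cap[n]$ is a window, and $\nu_W=0$ otherwise.

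Given a monomial $M$ and $u_1,\dots,u_s\in[n]$, regard the factors of $M$ as a stock of variables. For $l=1,\dots,s$ in turn, do the following. Put $a^l_0=u_l-1$. For $i=1,\dots,m$, let $a^l_i$ be the least $j>a^l_{i-1}$ such that $x_{ij}$ is still in stock, and remove one copy of that variable. If there is no such $j$, put $a^l_i=\dots=a^l_m=\infty$. When $a^l_m<\infty$, the tuple $a^l=(a^l_1,\dots,a^l_m)$ is an $m$-subset of $[u_l,n]$. The product of the corresponding monomials $\xx_{a^l}$ divides $M$.
\end{notation}

\begin{lemma}\label{lem:queue}
For all $k\le s$ and $v\in[n]$ there is an integer $u$ such that
\[
\#\{l\le k\mid a^l_m\le v\}\ \ge\ \#\{l\le k\mid u_l<u\}+\nu_{[u,v]}(M).
\]
\end{lemma}

\begin{proof}
Consider the stock after $k$ turns, and put $w_m=v$. For $i=m,\dots,1$, let $j_i$ be the largest integer $j\le w_i$ such that $j\le0$ or $x_{ij}$ is in stock, and put $w_{i-1}=j_i-1$. Let $N_i=\#\{l\le k\mid a^l_i\le w_i\}$. Let $\mu_i$ be the degree of $M$ in the variables $x_{ij}$ with $j_i<j\le w_i$.

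All copies of these variables have been removed, so exactly $\mu_i$ indices $l\le k$ satisfy $j_i<a^l_i\le w_i$. If $a^l_{i-1}\le w_{i-1}$, then $j_i>a^l_{i-1}\ge0$. The variable $x_{ij_i}$ was therefore available at turn $l$, and $a^l_i\le j_i$. Hence $N_i\ge N_{i-1}+\mu_i$. With $u=j_1+1$ we have $N_0=\#\{l\le k\mid u_l<u\}$, and $N_m\ge N_0+\sum\mu_i$.

It remains to show that $\nu_{[u,v]}(M)\le\sum\mu_i$. Let $c$ be an $m$-subset of $[u,v]\cap[n]$, and let $i$ be least with $c_i\le w_i$. If $i=1$, then $c_1\ge u>j_1$. If $i>1$, then $c_i>c_{i-1}\ge w_{i-1}+1=j_i$. So every $\xx_c$ contains one of the variables counted by the $\mu_i$, which gives the bound.
\end{proof}

We apply the lemma to two different orderings of the $u_l$.

\begin{lemma}\label{lem:basis}
Let $M\in R$ be a monomial.
\begin{enumerate}
\item[(a)] Let $W_1,\dots,W_s$ be windows, and put $e_W=\#\{k\mid W_k\subseteq W\}$. Then $M\in L_{W_1}\cdots L_{W_s}$ if and only if $\nu_W(M)\ge e_W$ for all windows $W$.
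\item[(b)] There is $f_M\in R$ with $\inn(f_M)=M$ and $f_M\in J_W^{\nu_W(M)}$ for all windows $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Necessity is clear. For sufficiency, write $W_k=[u_k,v_k]$ with $v_1\le\dots\le v_s$, and run the procedure. Fix $k$ and apply Lemma \ref{lem:queue} with $v=v_k$. Each $l\le k$ with $u_l\ge u$ has $W_l\subseteq[u,v_k]$. So the right side of the inequality is at least $k$. Hence $a^k_m\le v_k$, that is, $a^k\subseteq W_k$.

(b) Let $d=\deg M$. Run the procedure on the decreasing sequence in which each of $n,n-1,\dots,1$ occurs $d$ times. Let $W=[u',v]$ be a window, and let $k$ be the last index with $u_k\ge u'$. In Lemma \ref{lem:queue}, if $u\le u'$, then $\nu_{[u,v]}(M)\ge\nu_W(M)$. If $u>u'$, then $\#\{l\le k\mid u_l<u\}\ge d\ge\nu_W(M)$. Either way, at least $\nu_W(M)$ of the $a^l$ lie in $W$. So we may take $f_M=M\prod([a^l]/\xx_{a^l})$, with the product over those $l$ for which $a^l_m<\infty$.
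\end{proof}

\begin{thm}\label{thm:multi}
For windows $W_1,\dots,W_s$, with $e_W$ as above,
\[
J_{W_1}\cdots J_{W_s}=\bigcap_WJ_W^{e_W}.
\]
For arbitrary unit interval complexes $\Delta_1,\dots,\Delta_s$ on $[n]$,
\[
\inn(J_{\Delta_1}\cdots J_{\Delta_s})=L_{\Delta_1}\cdots L_{\Delta_s}.
\]
Consequently, the natural generators of the multi-Rees algebra of $J_{\Delta_1},\dots,J_{\Delta_s}$, and those of its special fiber ring, are SAGBI bases.
\end{thm}

\begin{proof}
Let $P=\prod J_{W_k}$ and $Q=\bigcap J_W^{e_W}$, so that $P\subseteq Q$. We have $\inn(J_W^e)=L_W^e$ by \cite{Co} or Theorem \ref{thm:main}. Lemma \ref{lem:basis}(a) then gives
\[
\inn(Q)\subseteq\bigcap_WL_W^{e_W}=\prod_kL_{W_k}\subseteq\inn(P).
\]
So $P=Q$ and $\inn(P)=\prod L_{W_k}$. If $M\in\inn(P)$, then $\nu_W(M)\ge e_W$ for all $W$, and so $f_M\in Q=P$. Therefore the $f_M$ with $M\in\inn(P)$ form a $\kk$-basis of $P$.

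The polynomials $f_M$ do not depend on $P$. So a sum of such products $P$ is spanned by the $f_M$ with $M\in\sum\inn(P)$, and its initial ideal is $\sum\inn(P)$. Each $J_{\Delta_k}$ is the sum of the $J_W$ over its maximal cliques $W$. Expanding the product proves the second formula.

The $\Delta_k$ may be repeated, so this formula describes every $t$-graded component of the multi-Rees algebra. The special fiber ring consists of the elements of lowest degree in each component. Both SAGBI statements follow.
\end{proof}

\begin{cor}\label{cor:multi}
Let $A$ be the multi-Rees algebra of unit interval ideals $J_{\Delta_1},\dots,J_{\Delta_s}$, or its special fiber ring.
\begin{enumerate}
\item[(i)] If each $\Delta_k$ has only one maximal clique, then the presentation ideal of $A$ has a quadratic Gr\"obner basis, and $A$ is Koszul.
\item[(ii)] If all those $\Delta_k$ that have more than one maximal clique are equal, then $A$ is a normal Cohen--Macaulay domain. It has rational singularities in characteristic zero and is $F$-rational in positive characteristic.
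\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{thm:multi} and Lemma \ref{lem:known}, it suffices to show that $\inn(A)$ has a quadratic Gr\"obner basis in (i) and is normal in (ii).

(i) Let the cliques be $W_k=[u_k,v_k]$ with $v_1\le\dots\le v_s$. Present $\inn(A)$ by $T_{k,b}\mapsto\xx_bt_k$ for $b\subseteq W_k$. Order the pairs $(k,b)$ first by $k$ and then lexicographically, and use the term order of Definition \ref{def:order}. Fix $(k,b)$, put $b_0=u_k-1$, and let $b_{i-1}<j<b_i$. One relation is
\[
\underline{x_{ij}T_{k,b}}-x_{ib_i}T_{k,(b\setminus b_i)\cup j}.
\]
For each pair $(k',c)$ later than $(k,b)$ with $c_i=j$, another is
\[
\underline{T_{k,b}T_{k',c}}-T_{k,b'}T_{k',c'}.
\]
Here $b'$ and $c'$ agree with $b$ and $c$ before position $i$, while $b'_l=\min\{b_l,c_l\}$ and $c'_l=\max\{b_l,c_l\}$ for $l\ge i$. Both tuples are increasing, $b'\subseteq W_k$, and $c'\subseteq W_{k'}$ because $v_k\le v_{k'}$. The pair $(k,b')$ comes strictly before the other three, so the underlined monomials are the initial ones.

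Let $\bN$ be divisible by no underlined monomial. Let $T_{k,b}$ be its first $T$-variable, and let $M$ be the $x$-part of its image. Suppose that $a\subseteq W_k$ precedes $b$ and $\xx_a\mid M$. At the first position $i$ where they differ, $j=a_i$ satisfies $b_{i-1}<j<b_i$. Now $x_{ij}$ divides either $\bN$ or $\xx_c$ for some later factor $T_{k',c}$ of $\bN$. In both cases an underlined monomial divides $\bN$, a contradiction. So the image of $\bN$ determines $(k,b)$, and by induction it determines $\bN$. By Lemma \ref{lem:indep}, the relations above form a Gr\"obner basis. Those of the second kind form one for the special fiber ring.

(ii) Let $\Delta$ be the common complex, or $\Delta_1$ if there is none. List its maximal cliques $C_1,\dots,C_r$ from left to right. A product of powers of the $L_{\Delta_k}$ has the form $L_\Delta^hL'$, where $L'$ is a product of window ideals. Let $e_W$ be the numbers attached to $L'$. We show that $M^q\in(L_\Delta^hL')^q$ implies $M\in L_\Delta^hL'$. This says that the semigroup of $\inn(A)$ is saturated, so $\inn(A)$ is normal.

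We have $M^q\in L_{C_1}^{h_1}\cdots L_{C_r}^{h_r}(L')^q$ for some $h_i\ge0$ with sum $qh$. By Lemma \ref{lem:basis}(a) and Corollary \ref{cor:homog},
\[
\sum_{C_i\subseteq W}h_i\le q\big(\nu_W(M)-e_W\big)\quad\text{for all windows }W.
\]
Put $H_i=\lfloor(h_1+\dots+h_i)/q\rfloor$, $H_0=0$, and $h_i'=H_i-H_{i-1}\ge0$. Then $\sum h_i'=h$. The indices $i$ with $C_i\subseteq W$ are consecutive, so
\[
\sum_{C_i\subseteq W}h_i'<1+\frac1q\sum_{C_i\subseteq W}h_i\le1+\nu_W(M)-e_W.
\]
Thus $e_W+\sum_{C_i\subseteq W}h_i'\le\nu_W(M)$ for all $W$. Lemma \ref{lem:basis}(a) gives $M\in L_{C_1}^{h'_1}\cdots L_{C_r}^{h'_r}L'\subseteq L_\Delta^hL'$.
\end{proof}

The hypothesis in (ii) cannot be dropped, even for binomial edge ideals.

\begin{example}\label{ex:nonnormal}
Let $m=2$ and $n=8$, and put
\[
J_1=J_{[1,3]}+J_{[2,4]},\qquad J_2=J_{[5,7]}+J_{[6,8]},\qquad J_3=([23],[67]),
\]
and $P=J_1J_2J_3$. The element $g=[14][23]=[13][24]-[12][34]$ lies in both $J_1^2$ and $J_3$. Likewise, $h=[58][67]$ lies in both $J_2^2$ and $J_3$. Hence $(gh)^2\in P^2$.

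On the other hand, $\inn(gh)=\xx_{14}\xx_{23}\xx_{58}\xx_{67}$. After dividing it by $\xx_{23}$, the quotient is not in $\inn(J_1)$. After dividing it by $\xx_{67}$, the quotient is not in $\inn(J_2)$. By Theorem \ref{thm:multi}, $gh\notin P$. So $P$ is not integrally closed, and $R[J_1t_1,J_2t_2,J_3t_3]$ is not normal.
\end{example}

\end{document}
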